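\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{An Elementary Proof of the Convergence of the Critical Point in a Long Range Site Percolation Model on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Add to $\Z^d$, $d\geq2$, all axis-parallel bonds of lengths $k_1,\,k_1k_2,\dots,\,k_1\cdots k_n$. De Lima, Sanchis and Silva proved that the site percolation threshold of this graph tends to $p_c(\Z^{d(n+1)})$ as the $k_i$ grow. Their argument rests on the Grimmett--Marstrand theorem. We give a short proof from first principles, which assumes neither that theorem nor the uniqueness of the infinite cluster. The slab theorem of Grimmett and Marstrand is reproved along the way.
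\end{abstract}
{\footnotesize Keywords: long range percolation; percolation threshold; slabs}

\section{Introduction and Notation}

In Bernoulli site percolation on a connected, locally finite graph $G$, the sites are open independently with probability $p$. We write $\P_p$ for the law of the configuration. A cluster is a connected component of the set of open sites, and $p_c(G)$ is the infimum of those $p$ for which an infinite cluster exists with positive probability. For $p>p_c(G)$ this probability is $1$, by Kolmogorov's zero-one law.

Given sets of sites $S,T,A$, we say that \emph{$S\to T$ in $A$} if there is a path in $A$ from a site of $S$ to a site of $T$ all of whose sites outside $S$ are open. A path may consist of one site. This event is increasing and does not depend on the states of the sites of $S$. On $\Z^D$ we write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the maximum norm, and we put
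$$\Lambda_r=\{-r,\dots,r\}^D,\qquad \Sigma_r=\Z^2\times\{-r,\dots,r\}^{D-2}.$$
These sets carry the nearest neighbour bonds. We identify $\Z^2$ with $\Sigma_0$.

We take two classical facts for granted. The first is the inequality of Harris \cite{H}: decreasing events satisfy $\P_p(E_1\cap\dots\cap E_s)\geq\P_p(E_1)\cdots\P_p(E_s)$. The second is the planar fact behind the Peierls argument \cite[Chapter 2]{K}: a finite cluster in $\Z^2$ is surrounded by a circuit of closed sites, where circuits may take diagonal steps.

Let $G^k$ be the graph on $\Z^d$ with the axis-parallel bonds of lengths $1$ and $k$. The basic case of the theorem of de Lima, Sanchis and Silva \cite{LSS} is that $p_c(G^k)\to p_c(\Z^{2d})$. They place $G^k$ between a slab and the full lattice, and quote Grimmett and Marstrand \cite{GM} for the convergence of the slab thresholds. The real difficulty lies in this last input. The result is also an instance of the locality of $p_c$, a harder theorem, proved for bond percolation on abelian Cayley graphs in \cite{MT} and on transitive graphs in \cite{EH}.

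Several routes to the slab theorem are known. The original one \cite{GM} steers a chain of fully open boxes, called seeds, through a multi-step block construction. Martineau and Tassion \cite{MT} and Duminil-Copin, Kozma and Tassion \cite{DKT} dispense with the chain by showing that \emph{every} large connected set is likely to be joined to the next block. For this they use the uniqueness of the infinite cluster, in a quantitative form in \cite{DKT}. More recently, the slab theorem has been derived from supercritical sharpness \cite{DERST}, and from the gluing inequality conjectured by Kozma and Nitzan \cite{KN} and proved in 2026 (see \cite{BR}).

Our proof is closest to \cite{MT,DKT}, and we use their scheme of exploration. The simplification is in the estimate for connected sets, Lemma \ref{step} below. We take the blocks to be heavily overlapping \emph{Euclidean balls}. A small cube placed anywhere near a ball is then likely to be joined to it, by one application of the Harris inequality. A union bound over cubes centred on the connected set finishes the estimate. No uniqueness statement, gluing inequality or steering is needed.

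\section{The main result}

Fix $d\geq2$ and $n\geq1$, and let $D=d(n+1)$. For a vector $\vec k=(k_1,\dots,k_n)$ of integers $k_j\geq2$, put $\ell_0=1$ and $\ell_j=k_1\cdots k_j$. The graph $G^{\vec k}$ has vertex set $\Z^d$, and the neighbours of $z$ are the sites $z\pm\ell_je_i$ with $1\leq i\leq d$ and $0\leq j\leq n$.

The proof consists of three lemmas. The first is the comparison of \cite{LSS}.

\begin{lemma}\label{compare}
If $k_j>2r$ for every $j$, then $p_c(\Z^D)\leq p_c(G^{\vec k})\leq p_c(\Sigma_r)$.
\end{lemma}

The other two concern $\Z^D$ alone. Given an integer $N\geq1$, let $R=5D^3N$ and attach to each $v\in\Z^2$ a ball and a box containing it:
$$B_v=\{x\in\Z^D:\ |x-Nv|\leq R\},\qquad A_v=Nv+\Lambda_{2R}.$$
The boxes lie in $\Sigma_{2R}$. Whatever the value of $N$, a site belongs to at most $M=(20D^3+1)^2$ of them.

\begin{lemma}\label{step}
Let $p_c(\Z^D)<p<1$ and $0<\eta<1$. There is an $N$ such that, for all neighbours $u,v\in\Z^2$ and every connected set $S\subset\Z^D$ that contains $\Lambda_N$ and meets $B_u$,
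$$\P_p(S\nrightarrow B_v\text{ in }A_v)\leq\eta .$$
\end{lemma}

From this we shall deduce the slab theorem of \cite{GM}.

\begin{lemma}\label{slab}
For every $q>p_c(\Z^D)$ there is an $r$ with $p_c(\Sigma_r)\leq q$.
\end{lemma}

All three are proved in Section 3. Given $q>p_c(\Z^D)$, take $r$ from Lemma \ref{slab}. By Lemma \ref{compare},
$$p_c(\Z^D)\leq p_c(G^{\vec k})\leq q\qquad\text{whenever }\min_jk_j>2r.$$
Since $q$ may be arbitrarily close to $p_c(\Z^D)$, we obtain the theorem.

\begin{theorem}[de Lima, Sanchis and Silva]\label{main}
For site percolation, and for all $d\geq2$ and $n\geq1$,
$$\lim_{\min_jk_j\to\infty}p_c(G^{\vec k})=p_c(\Z^{d(n+1)}).$$
\end{theorem}

\section{Proofs of the Lemmas}

\begin{proof}[Proof of Lemma \ref{compare}]
Label the coordinates of $\Z^D$ by the pairs $(i,j)$ with $1\leq i\leq d$ and $0\leq j\leq n$, listing $(1,n)$ and $(2,n)$ first. Define the linear map
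$$\pi:\Z^D\to\Z^d,\qquad \pi(x)_i=\sum_{j=0}^n\ell_j\,x_{i,j}.$$
It sends the neighbours of $x$ onto the neighbours of $\pi(x)$ in $G^{\vec k}$.

Suppose that $\pi(y)=0$, where $y\neq0$ is the difference of two sites of $\Sigma_r$. Choose $(i,j)$ with $y_{i,j}\neq0$ and $j$ minimal. The equation $\pi(y)_i=0$ forces $j<n$ and $k_{j+1}\mid y_{i,j}$, which contradicts $|y_{i,j}|\leq2r<k_{j+1}$. Thus $\pi$ embeds $\Sigma_r$ in $G^{\vec k}$, and the second inequality follows.

For the first we use the coupling of \cite{CR,BS}. Explore the cluster of the origin in $G^{\vec k}$ one site at a time, giving each examined site $z$ the state of a lift $\tilde z\in\pi^{-1}(z)$ in a percolation on $\Z^D$. The origin is lifted to the origin. Every later site is examined as a neighbour of a site $z'$ already found open, and is lifted to a neighbour of $\tilde z'$. Distinct sites have distinct lifts, so each state read is fresh and the explored cluster has the correct law. Its lifts all lie in the cluster of the origin in $\Z^D$, which is therefore at least as large.
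\end{proof}

\begin{proof}[Proof of Lemma \ref{step}]
Let $\Gamma$ be the group of the $2^DD!$ signed permutations of the coordinates, and let
$$\alpha_m=\P_p(\Lambda_m\text{ meets no infinite cluster})^{1/|\Gamma|}.$$
Since $p>p_c(\Z^D)$, we have $\alpha_m\to0$. Choose first $\lambda>0$ and then $m\geq1$ so that $e^{-\lambda}+(\lambda+1)\alpha_m\leq\eta$. Put
$$\rho=p^{|\Lambda_m|},\qquad K=\lceil\lambda/\rho\rceil,\qquad N=3DmK,\qquad L=3DN.$$

\emph{From a cube to the ball.} We claim that if $|x-Nv|\leq R+2N$, then $x+\Lambda_L\subset A_v$ and
\begin{equation}\label{cube}
\P_p(x+\Lambda_m\nrightarrow B_v\text{ in }A_v)\leq\alpha_m.
\end{equation}
The inclusion holds because $2N+L\leq R$. The bound is trivial if $x\in B_v$, so assume that $w=Nv-x$ satisfies $R<|w|\leq R+2N$. Let $T=B_v-x$, the ball of radius $R$ about $w$.

Take any $y$ with $\|y\|=L$. Some $g\in\Gamma$ moves a coordinate of $y$ of largest modulus to the position of a coordinate of $w$ of largest modulus, and makes all signs agree with those of $w$. Then
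$$\langle gy,w\rangle\geq L\|w\|\geq L|w|/D=3N|w|,\qquad |gy|^2\leq DL^2\leq2NR\leq2N|w|,$$
and so
$$|w-gy|^2\leq|w|^2-4N|w|\leq(|w|-2N)^2\leq R^2 .$$
That is, $gy\in T$. Hence the sets $gT$, $g\in\Gamma$, cover the boundary of $\Lambda_L$.

It follows that if all the events $\{\Lambda_m\nrightarrow gT\text{ in }\Lambda_L\}$ occur, then $\Lambda_m$ meets no infinite cluster. These $|\Gamma|$ events are decreasing and have equal probabilities. By the Harris inequality each has probability at most $\alpha_m$. Translating by $x$ gives (\ref{cube}).

\emph{From $S$ to the ball.} Pick $x_0\in S\cap B_u$. As $S$ contains $\Lambda_N$, it has a site $x$ with $\|x-x_0\|\geq N$. Being connected, it therefore has sites $x_1,\dots,x_K$ with $\|x_j-x_0\|=3mj$. The cubes $Q_j=x_j+\Lambda_m$ are disjoint. Also $|x_j-x_0|\leq3DmK=N$ and $|x_0-Nv|\leq R+N$, so the claim applies to each $x_j$.

If some $Q_j$ is fully open and $Q_j\to B_v$ in $A_v$, then $S\to B_v$ in $A_v$. For each $j$ the two events in this hypothesis are independent, and the first has probability $\rho$. Therefore
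\begin{align*}
\P_p(S\nrightarrow B_v\text{ in }A_v)
&\leq\P_p(\text{no $Q_j$ is fully open})+\sum_{j=1}^K\P_p(Q_j\text{ is fully open},\ Q_j\nrightarrow B_v\text{ in }A_v)\\
&\leq(1-\rho)^K+K\rho\,\alpha_m\ \leq\ e^{-\lambda}+(\lambda+1)\alpha_m\ \leq\ \eta.\qedhere
\end{align*}
\end{proof}

\noindent{\bf Remark.} The use of the Harris inequality above is the usual square root trick. Trying many disjoint cubes until one is open goes back to \cite{GM}. Variants occur in \cite[Lemma 10]{KN}, \cite{DERST} and \cite{P}, and the last of these has the same product bound for a single cube. Here all the cubes aim at one target, and $K$ is chosen so that only about $\lambda$ of them are open. This is why a union bound suffices.

\begin{proof}[Proof of Lemma \ref{slab}]
We may assume that $q\leq1$. Choose $p\in(p_c(\Z^D),q)$ and $\varepsilon\in(0,p)$ with $p+M\varepsilon\leq q$. Define $a\in(0,1)$ by $(1-p)^a=1-\varepsilon$. Take $N$ from Lemma \ref{step}, with $\eta$ given by $\eta^a=1/32$.

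Let $\omega$ contain each site of $\Sigma_{2R}$ with probability $p$. For $v\in\Z^2$, let $\xi_v$ contain each site of $A_v$ with probability $\varepsilon$. All these choices are independent. The set $\omega^+=\omega\cup\bigcup_v\xi_v$ contains the sites of $\Sigma_{2R}$ independently, each with probability at most $q$. Deleting finitely many sites from an infinite connected set leaves an infinite component. So, to prove that $p_c(\Sigma_{2R})\leq q$, it is enough to show that $\Lambda_N\cup\omega^+$ has an infinite component with positive probability.

\emph{The exploration.} We test distinct sites $v_1,v_2,\dots$ of $\Z^2$ in turn. After $t\geq0$ tests, let $S_t$ be the component of the origin in
$$\Lambda_N\cup\omega\cup\xi_{v_1}\cup\dots\cup\xi_{v_t},$$
and call $u\in\Z^2$ \emph{reached} if $S_t$ meets $B_u$. Suppose that $S_t$ is finite and that some untested, unreached site has a reached neighbour. Then let $v_{t+1}$ be the first such site in a fixed enumeration of $\Z^2$. Otherwise stop. We say that $v_{t+1}$ \emph{fails} if $S_{t+1}$ does not meet $B_{v_{t+1}}$.

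\emph{A test rarely fails.} Fix values of $S_0,\dots,S_t$ for which the process continues, and let $H$ be the event that these values occur. They determine $v_1,\dots,v_{t+1}$. Write $S$ for the fixed value of $S_t$, write $v=v_{t+1}$, and let $\bar S$ consist of $S$ and its neighbours in $\Sigma_{2R}$. The event $H$ depends only on $\omega\cap\bar S$ and $\xi_{v_1},\dots,\xi_{v_t}$. It is therefore independent of the pair $(\omega\setminus\bar S,\ \xi_v)$.

Let $W$ be the set of sites of $\bar S\setminus S$ that begin a path in $A_v$ to $B_v$ whose other sites, if any, lie in $\omega\setminus\bar S$. This set is a function of $\omega\setminus\bar S$, and it has two properties.
\begin{itemize}
\item On $H$, if $W$ meets $\xi_v$, then $v$ does not fail.
\item If $S\to B_v$ in $A_v$ for the configuration $\omega$, then $W$ meets $\omega$. Indeed, $S$ misses $B_v$, so the last site of the connecting path in $\bar S$ is not in $S$. That site belongs to $W\cap\omega$.
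\end{itemize}
In the following display only the first probability is conditioned on $H$. By the two properties, Jensen's inequality and Lemma \ref{step},
\begin{equation}\label{fail}
\begin{split}
\P(v\text{ fails}\mid H)&\leq\E\big[(1-\varepsilon)^{|W|}\big]\leq\Big(\E\big[(1-p)^{|W|}\big]\Big)^a=\P(W\cap\omega=\emptyset)^a\\
&\leq\P_p(S\nrightarrow B_v\text{ in }A_v)^a\leq\frac1{32}.
\end{split}
\end{equation}

\emph{The Peierls bound.} Suppose that $\Lambda_N\cup\omega^+$ has no infinite component. Then only finitely many sites are ever reached, and the process stops with $S_t$ finite. At that time every unreached neighbour of a reached site has been tested and has failed. The origin is reached from the start, so it lies in a finite cluster of sites that have not failed. It is thus surrounded by a circuit of failed sites.

A circuit of $h$ sites around the origin passes through one of $(1,0),\dots,(h,0)$, so there are at most $h8^h$ of them. Applying (\ref{fail}) successively to the tests made on a given circuit, we see that all its sites fail with probability at most $32^{-h}$. Hence
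\[
\P(\Lambda_N\cup\omega^+\text{ has no infinite component})\leq\sum_{h\geq1}h\,4^{-h}=\frac49<1.\qedhere
\]
\end{proof}

\noindent{\bf Remark.} Sprinkling on the boundary of the explored set is the idea of \cite{GM}, and the form of the exploration follows \cite{MT,DKT}. The comparison of $(1-\varepsilon)^{|W|}$ with $(1-p)^{|W|}$ is standard; see for instance \cite{DERST}.

\section{Final Remarks}

{\bf A)} The bond version of Theorem \ref{main}, noted in \cite{LSS}, has the same proof. In Lemma \ref{compare} one examines and lifts bonds. The event $S\to T$ asks that the bonds of the path not contained in $S$ be open, and $\rho$ is the probability that all bonds of $\Lambda_m$ are open. In Lemma \ref{slab}, $W$ is the set of bonds of $A_v$ leaving $S$ whose outer endpoint is joined to $B_v$ by an $\omega$-open path in $A_v\setminus S$.

\medskip\noindent
{\bf B)} As in \cite{LSS}, direction $i$ may have its own vector $(k_{i,1},\dots,k_{i,n_i})$, with $n_i\geq0$. Take $D=\sum_i(1+n_i)$ and define $\pi$ with the lengths belonging to each direction, listing the coordinates $(1,n_1)$ and $(2,n_2)$ first. The proof of Lemma \ref{compare} is unchanged, and Lemmas \ref{step} and \ref{slab} hold for every $D\geq2$. So the threshold tends to $p_c(\Z^D)$ as all the $k_{i,j}$ tend to infinity.

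\medskip\noindent
{\bf C)} The argument increases the parameter from $p$ to $q$. Unlike the approach of \cite{KN}, it therefore says nothing about percolation at $p_c(\Z^D)$ itself. Nor does it address the conjecture of \cite{LSS} on monotonicity in $\vec k$.

\end{document}
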